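\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Elastic Islands in the Dewetting Regime]{Elastic Islands in the Dewetting Regime:\\ A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dal Maso, Fonseca, and Leoni proved short-time existence for the motion by surface diffusion, with curvature regularization, of a two-dimensional strained island whose contact points slide on the substrate. We give a short proof of their theorem. The time discretization is replaced by a Galerkin scheme on a fixed interval. The $W^{2,p}$ theory of the Lam\'e system near the corners is replaced by a decay estimate, obtained by comparing the elastic equilibrium with a vertical translate of itself.
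\end{abstract}

\keywords{Solid-State Dewetting, Moving Contact Points, Galerkin Method, Corner Regularity}
\subjclass[2020]{35K25, 35B65, 74K35}

\maketitle

\section{Introduction}

When heated, a thin solid film that does not wet its substrate retracts and gathers into islands. Matter diffuses along the free surface, while the points where this surface meets the substrate slide (see \cite{Th}). In an epitaxial film the motion is also driven by the strain that the lattice mismatch produces.

We consider the two-dimensional model analyzed by Dal Maso, Fonseca, and Leoni \cite{DFL}, which couples the sharp interface model of \cite{JWZSB}, \cite{WJBS} with linearized elasticity. A single island occupies the set
\[
\Omega_h:=\{(x,y):\ \alpha<x<\beta,\ 0<y<h(x)\},
\]
where $h$ vanishes at the contact points $\alpha$ and $\beta$. Its free surface is the graph $\Gamma_h$ of $h$, with arclength $s$, inclination $\theta=\arctan h'$, and curvature $\kappa=\partial_s\theta$. The energy is
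\begin{equation}\label{energy}
\int_{\Omega_h}W(Eu)\,dxdy+\gamma\operatorname{length}(\Gamma_h)-\gamma_0(\beta-\alpha)+\frac{\nu_0}{2}\int_{\Gamma_h}\kappa^2\,ds .
\end{equation}
Here $W$ is the elastic energy density, $Eu$ is the symmetric gradient, and the displacement $u$ is at all times the elastic equilibrium with $u(x,0)=(e_0x,0)$. The surface tensions satisfy the dewetting condition $\gamma>\gamma_0$, and the last term is the curvature regularization of \cite{DGP}.

Let $\overline W$ be the restriction of $W(Eu)$ to $\Gamma_h$. The normal velocity $\widetilde V$ of the free surface obeys the law
\begin{equation}\label{diffusion}
\widetilde V=\partial_{ss}\zeta,\qquad \zeta:=-\gamma\kappa+\nu_0\Big(\partial_{ss}\kappa+\frac{\kappa^3}{2}\Big)+\overline W,
\end{equation}
and the contact points move according to
\begin{equation}\label{young}
\begin{aligned}
\sigma_0\dot\alpha&=\gamma\cos\theta_\alpha-\gamma_0+\nu_0\,\partial_s\kappa_\alpha\sin\theta_\alpha,\\
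\sigma_0\dot\beta&=-\gamma\cos\theta_\beta+\gamma_0-\nu_0\,\partial_s\kappa_\beta\sin\theta_\beta,
\end{aligned}
\end{equation}
where the subscripts indicate the endpoint at which $\theta$ and $\partial_s\kappa$ are evaluated.

The main theorem of \cite{DFL}, stated at the end of its Section~9, gives a weak solution of \eqref{diffusion} and \eqref{young} for a short time, starting from an $H^2$ profile with nonzero contact angles. The purpose of this paper is to give a short proof of that theorem. It is restated, with the same hypotheses and all of its conclusions, as Theorem~\ref{main} below.

The proof in \cite{DFL} uses minimizing movements, and most of it is devoted to the corners of $\Omega_h$. These are flattened, the $W^{2,p}$ theory of the Lam\'e system in polygons (\cite{Gr}, \cite{Ni}) is transferred to the curved domain by a fixed point argument, and the dependence of the estimates on the time step is tracked through the third and fourth derivatives of $h$. Two observations allow us to dispense with all of this.

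First, the construction of the flow needs no information at the corners. After $(\alpha,\beta)$ is rescaled to $(0,1)$, the minimal elastic energy is a smooth function of the profile in the $C^1$ norm. The $H^{-1}$ gradient flow of \eqref{energy} (see \cite{CT}) can then be obtained by the Galerkin method from the energy identity alone. The contact point laws are read off from the limit, so that no trace of $h'''$ has to be passed to the limit.

Second, to identify the equations it suffices to know, at a fixed time, that $|\nabla u|^2\le Cd^{\delta-1}$ for some $\delta>0$, where $d$ is the horizontal distance from the nearest contact point. This bound has an elementary proof. Comparing the equilibrium with a vertical translate shows that the traction on the substrate is square integrable. By unique continuation, this traction controls the elastic energy on each dyadic scale, and summing over the scales gives the decay.

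The only results on elasticity that we quote are Korn's inequality and the Schauder estimates away from the corners. Our exponent $\delta$ comes from a compactness argument. Thus the exponent $p_1$ in Theorem~\ref{main} is not explicit and may depend on the initial profile, as the statement in \cite{DFL} allows, whereas the proof in \cite{DFL} gives a value determined by the Lam\'e coefficients. We do not address uniqueness, which is not claimed in \cite{DFL} either.

The individual devices are classical. Lemma~\ref{traction} is an estimate of Rellich type; such estimates were used for mixed problems by Brown \cite{Br} and, for the Lam\'e system, by Brown and Mitrea \cite{BM}. Its proof by one-sided translations follows the method of Savar\'e \cite{Sa1}, \cite{Sa2}. The summation over scales is Widman's hole-filling argument \cite{Wi}, the shape derivative is computed with Eshelby's tensor \cite{Es}, and the strong convergence of the Galerkin approximations is obtained as in the theory of Leray and Lions \cite{LL}. The metric of the flow, in which the profile enters through its primitive, is taken from \cite{DFL}. For the mixed Lam\'e problem under more general geometric assumptions we refer to \cite{KL}, \cite{OB}. For the evolution of strained films without contact points, see \cite{FFLM}, \cite{FJM}, \cite{Pi}.

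\section{Preliminaries}

The constants $\gamma>\max\{0,\gamma_0\}$, $\sigma_0,\nu_0,A_0,L_0>0$, and $e_0\in\R$ are given, as are the Lam\'e coefficients, which satisfy $\mu>0$ and $\lambda+\mu>0$. For $\eta\in\R^{2\times2}$ we set
\[
\C\eta:=\mu(\eta+\eta^T)+\lambda(\operatorname{tr}\eta)I,\qquad W(\eta):=\tfrac12\,\C\eta\cdot\eta ,
\]
so that $W(\nabla w)=W(Ew)\ge c|Ew|^2$ for some $c>0$. We write $\e_1,\e_2$ for the canonical basis and $E_0:=e_0\,\e_1\otimes\e_1$.

Given $\alpha<\beta$, let $\ell:=\beta-\alpha$ and $d(x):=\min\{x-\alpha,\beta-x\}$. We call $(\alpha,\beta,h)$ a \emph{profile} if $h\in C^1([\alpha,\beta])$ and, for some $m,L>0$,
\begin{equation}\label{profile}
h(\alpha)=h(\beta)=0,\qquad h\ge m\,d,\qquad |h'|\le L .
\end{equation}
We set $J:=\sqrt{1+(h')^2}$ and $\Omega_h^{a,b}:=\Omega_h\cap\{a<x<b\}$. Functions on $\Gamma_h$ are regarded as functions of $x$ or of $s$, with $\partial_s=J^{-1}\partial_x$.

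Let $H^1_D(\Omega_h)$ be the space of all $w\in H^1(\Omega_h;\R^2)$ with zero trace on $\{y=0\}$. Its elements are always extended by zero for $y<0$. They satisfy
\begin{equation}\label{poincare}
|w(x,y)|^2\le h(x)\int_0^{h(x)}|\partial_yw(x,y')|^2\,dy'\quad\text{for a.e. }(x,y)\in\Omega_h .
\end{equation}

We use Korn's inequality in the following form (\cite[Chapter~I, Theorem~2.10]{OSY}). If a domain $U$ of diameter $R$ is star-shaped with respect to a disk $B$ of radius $R_1$, then
\[
\|\nabla w\|_{L^2(U)}\le C\big(\|Ew\|_{L^2(U)}+\|\nabla w\|_{L^2(B)}\big)\quad\text{for all }w\in H^1(U;\R^2),
\]
where $C$ depends only on an upper bound for $R/R_1$. The set $\{\alpha<x<\beta,\ -(L+1)\ell<y<h(x)\}$ is star-shaped with respect to the disk of diameter $\ell$ that it contains below the line $y=-L\ell$. Hence
\begin{equation}\label{korn}
\int_{\Omega_h}|\nabla w|^2\le C(L,\lambda,\mu)\int_{\Omega_h}W(\nabla w)\quad\text{for all }w\in H^1_D(\Omega_h).
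\end{equation}

It follows that $\mathcal I(w):=\int_{\Omega_h}W(\nabla w+E_0)$ has a unique minimizer $v$ in $H^1_D(\Omega_h)$. The \emph{elastic equilibrium} is $u:=v+(e_0x,0)$. For all $w\in H^1_D(\Omega_h)$ we have
\begin{equation}\label{weak}
\int_{\Omega_h}\C(\nabla v+E_0)\cdot\nabla w=0,\qquad \mathcal I(w)-\mathcal I(v)=\int_{\Omega_h}W(\nabla w-\nabla v).
\end{equation}
The second identity with $w=0$, together with \eqref{korn}, gives
\begin{equation}\label{global}
\int_{\Omega_h}|\nabla v|^2\le C(L,\lambda,\mu)\,e_0^2\,\ell^2 .
\end{equation}
By the first identity, $u$ is a weak solution of
\begin{equation}\label{lame}
\dv\C Eu=0\ \text{ in }\Omega_h,\qquad (\C Eu)\nu=0\ \text{ on }\Gamma_h,\qquad u(x,0)=(e_0x,0)\ \text{ for }\alpha<x<\beta,
\end{equation}
where $\nu$ is the outer unit normal.

Weak solutions of the equation $\dv\C\nabla w=0$ in an open set are biharmonic, hence analytic. At the boundary, away from the corners, we have the Schauder estimates (see \cite[Theorem~9.3]{ADN} and \cite[Proposition~8.9]{FM}). If $\alpha<a<a'<b'<b<\beta$ and $h\in C^{k,\omega}([a,b])$, with $k\ge1$ and $0<\omega<1$, then
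\begin{equation}\label{schauder}
\|v\|_{C^{k,\omega}(\overline{\Omega}{}_h^{a',b'})}\le C\big(\|\nabla v\|_{L^2(\Omega_h^{a,b})}+|e_0|\big).
\end{equation}
Here $C$ depends only on $\lambda,\mu,k,\omega,a,a',b',b$, on an upper bound for $\|h\|_{C^{k,\omega}([a,b])}$, and on a positive lower bound for $h$ in $[a,b]$. In particular, if $h\in H^2((\alpha,\beta))$, then $\nabla u$ is continuous up to the boundary except at the two corners, and $\overline W(x):=W(Eu(x,h(x)))$ is well defined.

For such profiles the energy \eqref{energy} is $\mathcal F:=\mathcal S+\mathcal E$, where $\mathcal E:=\mathcal I(v)$ and
\[
\mathcal S:=\int_\alpha^\beta\big(F(h',h'')-\gamma_0\big)\,dx,\qquad F(h',h''):=\gamma J+\frac{\nu_0}{2}\frac{(h'')^2}{J^5}.
\]
Finally, we fix an initial datum $(\alpha_0,\beta_0,h_0)$ such that
\begin{equation}\label{initial}
\begin{gathered}
h_0\in H^2((\alpha_0,\beta_0))\cap H^1_0((\alpha_0,\beta_0)),\qquad \int_{\alpha_0}^{\beta_0}h_0\,dx=A_0,\qquad \Lip h_0<L_0,\\
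h_0>0\ \text{ in }(\alpha_0,\beta_0),\qquad h_0'(\alpha_0)>0,\qquad h_0'(\beta_0)<0 .
\end{gathered}
\end{equation}
These are the hypotheses of \cite{DFL}. They imply that $(\alpha_0,\beta_0,h_0)$ is a profile.

\section{Regularity at Corners}

In this section the profile does not depend on time.

\begin{theorem}\label{corner}
For all $m,L>0$ there exists $\delta=\delta(m,L,\lambda,\mu)\in(0,1)$ with the following property. If $h\in H^2((\alpha,\beta))$ satisfies \eqref{profile} and $\ell\int_\alpha^\beta|h''|^2dx\le M$, then
\begin{equation}\label{pointwise}
|\nabla u(x,y)|^2\le Ce_0^2\Big(\frac{\ell}{d(x)}\Big)^{1-\delta}\quad\text{for }\alpha<x<\beta,\ 0\le y\le h(x),
\end{equation}
where $C=C(m,L,M,\lambda,\mu)$. In particular, $\overline W\in L^p((\alpha,\beta))$ for $1\le p<1/(1-\delta)$.
\end{theorem}

By translation and reflection it suffices to take $\alpha=0$ and to study the left corner. For $0<r\le\ell$ we define
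\[
D(r):=\frac1r\int_{\Omega_h^{0,r}}|\nabla v|^2+e_0^2\,r .
\]
The rescaling
\begin{equation}\label{scaling}
\tilde h(x):=r^{-1}h(rx),\qquad \tilde v(x,y):=r^{-1/2}v(rx,ry),\qquad \tilde e_0:=r^{1/2}e_0
\end{equation}
preserves \eqref{profile} and \eqref{weak}, and transforms $D$ into $\tilde D(\rho)=D(r\rho)$.

We need two lemmas. In both, $h$ is as in Theorem~\ref{corner}, $0<r\le\ell/4$, and $C$ depends only on $m$, $L$, $\lambda$, and $\mu$.

\begin{lemma}\label{traction}
We have $\displaystyle\int_0^r|\partial_yv(x,0)|^2dx\le CD(2r)$.
\end{lemma}

\begin{proof}
Let $\chi(x)$ equal $1$ for $x\le r$ and $0$ for $x\ge2r$, and be affine in between. For $0<\varepsilon<r$ the function
\[
v_\varepsilon(x,y):=v(x,y-\varepsilon\chi(x))
\]
belongs to $H^1_D(\Omega_h)$. We change variables, and then enlarge the domain of integration using $W\ge0$:
\begin{align*}
\mathcal I(v_\varepsilon)&=\int_0^\ell\int_{-\varepsilon\chi}^{h-\varepsilon\chi}W(\nabla v+E_0-\varepsilon\chi'\,\partial_yv\otimes\e_1)\,dydx\\
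&\le2\varepsilon r\,W(E_0)+\int_{\Omega_h}W(\nabla v+E_0-\varepsilon\chi'\,\partial_yv\otimes\e_1)\\
&\le\mathcal I(v)+C\varepsilon re_0^2+\frac{C\varepsilon}{r}\int_{\Omega_h^{0,2r}}\big(|\nabla v|^2+e_0^2\big)\le\mathcal I(v)+C\varepsilon D(2r).
\end{align*}
Since $v_\varepsilon=0$ for $x<r$ and $y<\varepsilon$, the second identity in \eqref{weak} yields
\[
\frac1\varepsilon\int_0^r\int_0^{\min\{\varepsilon,h(x)\}}W(\nabla v)\,dydx\le\frac1\varepsilon\int_{\Omega_h}W(\nabla v_\varepsilon-\nabla v)\le CD(2r).
\]
Letting $\varepsilon\to0^+$, by Fatou's lemma we get $\int_0^rW(\nabla v(x,0))\,dx\le CD(2r)$. On the substrate $\partial_xv=0$, so that $2W(\nabla v)=\mu(\partial_yv_1)^2+(\lambda+2\mu)(\partial_yv_2)^2\ge\mu|\partial_yv|^2$ there.
\end{proof}

\begin{lemma}\label{continuation}
We have $\displaystyle D(r)\le\frac12D(2r)+C\int_{r/2}^r|\partial_yv(x,0)|^2dx+Ce_0^2\,r$.
\end{lemma}

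\begin{proof}
By \eqref{scaling} we may take $r=1$. Suppose that no constant $C$ works. Since $v$ depends linearly on $e_0$, we can find profiles $h_n$, defined on intervals $[0,\ell_n]$ with $\ell_n\ge4$ and satisfying \eqref{profile}, mismatches $e_n$, and corresponding minimizers $v_n$ such that
\begin{equation}\label{contra}
D_n(1)=1,\qquad D_n(2)\le2,\qquad \int_{1/2}^1|\partial_yv_n(x,0)|^2dx+e_n^2\to0 .
\end{equation}
Along a subsequence, $h_n\to h$ uniformly in $[0,2]$, with $mx\le h(x)\le Lx$. By \eqref{poincare} we may also assume that $v_n\to v$ weakly in $H^1_{\rm loc}(U)$ and strongly in $L^2_{\rm loc}(U)$, where $U:=\{0<x<2,\ y<h(x)\}$.

\textbf{Step 1:} We show that $v=0$. Let $U'$ be the connected open set obtained by removing from $U$ the points $(x,0)$ with $x\notin(1/2,1)$. If $\psi\in C_c^\infty(U';\R^2)$ and $n$ is large, an integration by parts in $\{y>0\}$ gives
\[
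\int_{U'}\C\nabla v_n\cdot\nabla\psi=-\int_{1/2}^1\big(\C\nabla v_n(x,0)\,\e_2\big)\cdot\psi(x,0)\,dx .
\]
The right-hand side tends to zero by \eqref{contra}, because $\partial_xv_n(x,0)=0$. Thus $\dv\C\nabla v=0$ in $U'$, and $v$ is analytic there. Since $v=0$ for $y<0$, it vanishes identically.

\textbf{Step 2:} The set $K_\varepsilon:=\{0\le x\le3/2,\ 0\le y\le h(x)-\varepsilon\}$ is a compact subset of $U$, so $v_n\to0$ in $L^2(K_\varepsilon)$. For $n$ large, the vertical sections of $\Omega_{h_n}^{0,3/2}\setminus K_\varepsilon$ have length at most $2\varepsilon$. By \eqref{poincare} and \eqref{contra}, the integral of $|v_n|^2$ over this set is at most $C\varepsilon$. Therefore $\|v_n\|_{L^2(\Omega_{h_n}^{0,3/2})}\to0$.

Let $\chi(x)$ be a smooth cut-off function equal to $1$ for $x\le1$ and to $0$ for $x\ge3/2$. Taking $w=\chi^2v_n$ in the first identity of \eqref{weak} and using $D_n(2)\le2$, we obtain
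\[
\int_{\Omega_{h_n}}\chi^2W(\nabla v_n)\le C\big(|e_n|+\|v_n\|_{L^2(\Omega_{h_n}^{0,3/2})}\big)\to0 .
\]
Hence $\int_{\Omega_{h_n}}W(\nabla(\chi v_n))\to0$, and \eqref{korn} gives $D_n(1)\to0$. This contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corner}]
\textbf{Step 1: Decay of the energy.} Let $r_j:=2^{-j}\ell$ and $D_j:=D(r_j)$. Given $1\le k\le n$, we apply Lemma~\ref{continuation} with $r=r_{j+1}$ and sum over $j=k,\dots,n$. The boundary integrals are taken over disjoint subintervals of $(0,r_{k+1})$. By Lemma~\ref{traction} and the inequality $e_0^2r_k\le D_k$, we get
\[
\sum_{j=k}^nD_{j+1}\le\frac12\sum_{j=k}^nD_j+CD_k .
\]
It follows that $\Sigma_k:=\sum_{j\ge k}D_j$ is finite and that
\[
\Sigma_k\le C_1D_k=C_1(\Sigma_k-\Sigma_{k+1})
\]
for some $C_1=C_1(m,L,\lambda,\mu)>2$. Define $\delta\in(0,1)$ by $2^{-\delta}=1-1/C_1$. Then $\Sigma_{k+1}\le2^{-\delta}\Sigma_k$, and so $D_k\le C2^{-\delta k}D_1$. Since $D(r)\le2D(r')$ for $r\le r'\le2r$, and $D_0\le Ce_0^2\ell$ by \eqref{global}, we conclude that
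\begin{equation}\label{decay}
D(r)\le Ce_0^2\,\ell\,(r/\ell)^\delta\quad\text{for }0<r\le\ell .
\end{equation}

\textbf{Step 2: The pointwise bound.} Let $0<r\le\ell/2$ and rescale by \eqref{scaling}. On $[1/2,3/2]$ we have $\tilde h\ge m/2$, $|\tilde h'|\le L$, and $\int|\tilde h''|^2dx\le M$, so that $\tilde h$ is bounded in $C^{1,1/2}$. By \eqref{schauder},
\[
r|\nabla v(r,y)|^2=|\nabla\tilde v(1,y/r)|^2\le C\tilde D(3/2)=CD(3r/2)\quad\text{for }0\le y\le h(r),
\]
where $C$ now depends also on $M$. Together with \eqref{decay}, this proves \eqref{pointwise}.
\end{proof}

\section{Euler--Lagrange Equations}

We begin by introducing coordinates in which the constraints on the profile are affine. Consider the spaces
\begin{gather*}
\HH:=\R^2\times L^2((0,1)),\\
\Y:=\{(a,b,\Phi)\in\R^2\times C^2([0,1]):\ \Phi=\Phi'=0\text{ at }0\text{ and }1\},\\
\V:=\{(a,b,\Phi)\in\Y:\ \Phi\in H^3((0,1))\},
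\end{gather*}
with their natural norms. Then $\V$ is a separable Hilbert space, compactly embedded in $\Y$ and dense in $\HH$. Let $\ell_0:=\beta_0-\alpha_0$ and
\[
q_0:=(\alpha_0,\beta_0,G_0),\qquad G_0(\xi):=\int_{\alpha_0}^{\alpha_0+\ell_0\xi}h_0\,dx .
\]
To a point $q=(\alpha,\beta,G)$ of $q_0+\Y$ with $\alpha<\beta$ we associate the function
\begin{equation}\label{chart}
h(x):=\ell^{-1}G'(\xi),\qquad \xi:=(x-\alpha)/\ell .
\end{equation}
It vanishes at $\alpha$ and $\beta$, has integral $A_0$, and satisfies $h'=\ell^{-2}G''$. It belongs to $H^2$ when $q\in q_0+\V$.

Let $\mathcal B:=\{q\in q_0+\Y:\ \|q-q_0\|_\Y<\rho\}$. By \eqref{initial} and the inequality $|\Phi'(\xi)|\le\|\Phi''\|_\infty\min\{\xi,1-\xi\}$, we can choose $\rho>0$, $m>0$, and $L<L_0$ so that every $q\in\mathcal B$ satisfies $\ell_0/2\le\ell\le2\ell_0$ and \eqref{profile}. With the corresponding $\delta$ from Theorem~\ref{corner}, we fix
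\[
1<p_1<\min\{6/5,\ 1/(1-\delta)\}.
\]

Given $q\in\mathcal B$ and a direction $z=(a,b,\Phi)$, we define on $(\alpha,\beta)$
\[
X(x):=a(1-\xi)+b\xi,\qquad \Lambda_qz:=\Phi(\xi)-Xh,\qquad \varphi(x):=\ell^{-1}\Phi'(\xi).
\]
The first two functions make sense for all $z\in\HH$. If $z\in\Y$, then $\Lambda_qz$ vanishes at $\alpha$ and $\beta$, and $(\Lambda_qz)'=\varphi-(Xh)'$ is the variation of $h$ at fixed $x$. The metric of the flow is
\[
g_q(\bar z,z):=\sigma_0(\bar aa+\bar bb)+\int_\alpha^\beta\Lambda_q\bar z\ \Lambda_qz\ J\,dx,\qquad \bar z=(\bar a,\bar b,\bar\Phi),\ z\in\HH .
\]
Writing the integral in the variable $\xi$, we see that $q\mapsto g_q$ is continuous from $\mathcal B$ into the bounded bilinear forms on $\HH$, and that
\begin{equation}\label{metric}
C^{-1}\|z\|_\HH^2\le g_q(z,z)\le C\|z\|_\HH^2\quad\text{for all }q\in\mathcal B,\ z\in\HH .
\end{equation}

\begin{theorem}\label{shape}
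The elastic energy $\mathcal E$ is of class $C^1$ in $\mathcal B$ with respect to the norm of $\Y$. If $q\in\mathcal B\cap(q_0+\V)$, then
\begin{equation}\label{hadamard}
D\mathcal E(q)z=\int_\alpha^\beta\overline W\,(\Lambda_qz)'\,dx\quad\text{for all }z\in\Y .
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: Differentiability.} Fix $q\in\mathcal B$. For small $z\in\Y$ the map
\[
\Psi_z(x,y):=\Big(x+X(x),\ y\,\frac{1+\varphi(x)/h(x)}{1+X'}\Big)
\]
is a $C^1$ diffeomorphism of $\Omega_h$ onto the island associated with $q+z$, and it maps base onto base. By \eqref{profile}, in $\Omega_h$ we have
\[
|\varphi/h|\le\|\varphi'\|_\infty/m,\qquad |y\,(\varphi/h)'|\le|\varphi'-h'\varphi/h|\le(1+L/m)\|\varphi'\|_\infty .
\]
Hence $z\mapsto\nabla\Psi_z$ is a smooth map from a neighborhood of $0$ in $\Y$ into $L^\infty(\Omega_h;\R^{2\times2})$, equal to $I$ at $z=0$. A change of variables gives
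\[
\mathcal E(q+z)=\min_{w\in H^1_D(\Omega_h)}\int_{\Omega_h}W\big(\nabla w\,(\nabla\Psi_z)^{-1}+E_0\big)\det\nabla\Psi_z .
\]
The minimizer solves a linear equation whose operator and right-hand side depend smoothly on $z$, and the operator is invertible for small $z$ by \eqref{poincare} and \eqref{korn}. Thus the minimizer and the minimum are smooth functions of $z$. By minimality, the derivative at $z=0$ can be computed with $w=v$ held fixed. This gives
\[
D\mathcal E(q)z=\int_{\Omega_h}S\cdot\nabla Z,
\]
where
\[
S:=W(\nabla u)I-(\nabla v)^T\C\nabla u,\qquad Z:=\big(X,\ y(\varphi/h-X')\big).
\]

\textbf{Step 2: Proof of \eqref{hadamard}.} By \eqref{lame}, the tensor $S$ is divergence free in $\Omega_h$. We apply the divergence theorem in $\Omega_h^{\alpha+r,\beta-r}$, where $S$ is continuous up to the boundary. On $\Gamma_h$ we have $S\nu=\overline W\nu$ and
\[
Z\cdot\nu\,ds=(\varphi-X'h-Xh')\,dx=(\Lambda_qz)'\,dx .
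\]
On the substrate $Z=X\e_1$ and $\e_1\cdot S\e_2=-\partial_xv\cdot(\C\nabla u)\e_2=0$. The two vertical sides have length at most $Lr$, and on them $|S||Z|\le Cr^{\delta-1}$ by \eqref{pointwise}. Their contribution is therefore $O(r^\delta)$. Since $\overline W$ is integrable, letting $r\to0^+$ we obtain \eqref{hadamard}.
\end{proof}

Taking $\rho$ smaller, we assume from now on that $D\mathcal E$ is bounded in $\mathcal B$. By \eqref{chart},
\[
\mathcal F(q)=\frac12\int_0^1k(q)\,(G''')^2d\xi+\mathcal R(q),\qquad k(q):=\nu_0\ell^{-5}\big(1+\ell^{-4}(G'')^2\big)^{-5/2},
\]
where $\mathcal R:=\gamma\operatorname{length}(\Gamma_h)-\gamma_0\ell+\mathcal E\ge0$. The maps $k:\mathcal B\to C^0([0,1])$ and $\mathcal R:\mathcal B\to\R$ are of class $C^1$ in the norm of $\Y$, with bounded differentials, and $k$ is bounded and bounded away from zero. Consequently $\mathcal F$ is of class $C^1$ in $\mathcal B\cap(q_0+\V)$ with respect to the norm of $\V$, and
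\begin{equation}\label{structure}
\Big|D\mathcal F(q)z-\int_0^1k(q)\,G'''\Phi'''d\xi\Big|\le C\big(1+\|G'''\|_{L^2}^2\big)\|z\|_\Y\quad\text{for all }z\in\V .
\end{equation}

The next theorem translates the abstract gradient flow equation into \eqref{diffusion} and \eqref{young}. It will be applied with $\bar z=\dot q(t)$.

\begin{theorem}[Euler--Lagrange equations]\label{EL}
Let $q\in\mathcal B\cap(q_0+\V)$ and $\bar z=(\bar a,\bar b,\bar\Phi)\in\HH$ satisfy
\begin{equation}\label{abstract}
g_q(\bar z,z)+D\mathcal F(q)z=0\quad\text{for all }z\in\V .
\end{equation}
Then $h\in W^{4,p_1}((\alpha,\beta))$ and $h''(\alpha)=h''(\beta)=0$. The function $\zeta$ defined in \eqref{diffusion} belongs to $H^1((\alpha,\beta))$, with $\partial_s\zeta=\Lambda_q\bar z$. Moreover, \eqref{young} holds with $\bar a$ and $\bar b$ in place of $\dot\alpha$ and $\dot\beta$.
\end{theorem}

\begin{proof}
Let $F_1$ and $F_2$ denote the partial derivatives of $F$ evaluated at $(h',h'')$:
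\[
F_1=\gamma\frac{h'}{J}-\frac52\nu_0\frac{h'(h'')^2}{J^7},\qquad F_2=\nu_0\frac{h''}{J^5}.
\]
Let $\zeta_1\in H^1((\alpha,\beta))$ be a primitive of $J\Lambda_q\bar z$. We differentiate $\mathcal S=\ell\int_0^1\big(F(\ell^{-2}G'',\ell^{-3}G''')-\gamma_0\big)d\xi$, use \eqref{hadamard}, and integrate by parts in $g_q$. Equation \eqref{abstract} becomes
\begin{equation}\label{explicit}
\begin{aligned}
\sigma_0(\bar aa+\bar bb)&+\int_\alpha^\beta(F_1\varphi'+F_2\varphi'')\,dx+X'\int_\alpha^\beta(F-\gamma_0-2h'F_1-3h''F_2)\,dx\\
&+\int_\alpha^\beta(\overline W-\zeta_1)\big(\varphi-(Xh)'\big)\,dx=0 .
\end{aligned}
\end{equation}

\textbf{Step 1: Regularity of $h$.} Taking $a=b=0$, we get
\begin{equation}\label{interior}
\int_\alpha^\beta\big(F_1\varphi'+F_2\varphi''+(\overline W-\zeta_1)\varphi\big)\,dx=0
\end{equation}
for all $\varphi\in H^2\cap H^1_0$ with zero mean. After a suitable constant is added to $\zeta_1$, this holds for all $\varphi\in H^2\cap H^1_0$. Hence the distribution $N:=F_1-F_2'$ satisfies
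\begin{equation}\label{N}
N'=\overline W-\zeta_1,
\end{equation}
and $N\in W^{1,p_1}((\alpha,\beta))$ by Theorem~\ref{corner}.

We now use the relations $F_2'=F_1-N$ and $h''=J^5F_2/\nu_0$ three times. Since $F_1\in L^1$, they give $h''\in W^{1,1}$. Then $F_1\in W^{1,1}$, and they give $h''\in W^{2,1}$. Then $F_1\in C^1([\alpha,\beta])$, and they give $h''\in W^{2,p_1}$. Integrating by parts in \eqref{interior}, we are left with $[F_2\varphi']_\alpha^\beta=0$ for all $\varphi\in H^2\cap H^1_0$. Thus $F_2$ and $h''$ vanish at $\alpha$ and $\beta$.

\textbf{Step 2: The chemical potential.} Let $P:=F-\gamma_0-h'N-h''F_2$. Differentiating, we find $P'=-h'N'$. Since $h'=\tan\theta$ and $h''=\kappa/\cos^3\theta$, we have $F_1=(\gamma-\frac52\nu_0\kappa^2)\sin\theta$ and $F_2=\nu_0\kappa\cos^2\theta$. Therefore
\begin{align*}
N&=\Big(\gamma-\frac{\nu_0}{2}\kappa^2\Big)\sin\theta-\nu_0\,\partial_s\kappa\cos\theta,\\
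P&=\Big(\gamma-\frac{\nu_0}{2}\kappa^2\Big)\cos\theta+\nu_0\,\partial_s\kappa\sin\theta-\gamma_0 .
\end{align*}
The first formula gives $N'=\partial_sN/\cos\theta=\gamma\kappa-\nu_0(\partial_{ss}\kappa+\kappa^3/2)$. By \eqref{N} we conclude that $\zeta=\zeta_1$, which proves the assertions on $\zeta$.

\textbf{Step 3: The contact points.} By the definitions of $N$ and $P$,
\[
F-\gamma_0-2h'F_1-3h''F_2=P-h'N-2(h'F_2)' .
\]
Since $h$ and $F_2$ vanish at the endpoints, the integral of this function equals $\int_\alpha^\beta(P+hN')\,dx$. Moreover, $N'(Xh)'=X'hN'-XP'$. Hence \eqref{explicit} with $\Phi=0$ reduces to
\[
\sigma_0(\bar aa+\bar bb)=-\int_\alpha^\beta(X'P+XP')\,dx=aP(\alpha)-bP(\beta).
\]
As $a$ and $b$ are arbitrary, $\sigma_0\bar a=P(\alpha)$ and $\sigma_0\bar b=-P(\beta)$. Since $\kappa=0$ at the endpoints, these are the equations \eqref{young}.
\end{proof}

\section{Galerkin Approximation}

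Let $\V_1\subset\V_2\subset\cdots$ be finite-dimensional subspaces of $\V$ whose union is dense. We look for curves $q_n=(\alpha_n,\beta_n,G_n)$ in $\mathcal B\cap(q_0+\V_n)$ such that
\begin{equation}\label{galerkin}
q_n(0)=q_0,\qquad g_{q_n}(\dot q_n,z)+D\mathcal F(q_n)z=0\quad\text{for all }z\in\V_n .
\end{equation}
We will use the one-dimensional interpolation inequalities
\begin{equation}\label{interpolation}
\|\Phi\|_{C^2}\le C\|\Phi\|_{L^2}^{1/6}\|\Phi\|_{H^3}^{5/6},\qquad \|\Phi\|_{H^1}\le C\|\Phi\|_{L^2}^{2/3}\|\Phi\|_{H^3}^{1/3}.
\end{equation}

\begin{proposition}\label{approx}
There exist $T>0$ and $C>0$, independent of $n$, such that \eqref{galerkin} has a $C^1$ solution on $[0,T]$. For all $t,t'\in[0,T]$ this solution satisfies $\|q_n(t)-q_0\|_\Y\le\rho/2$ and
\begin{gather}
\mathcal F(q_n(t))+\int_0^tg_{q_n}(\dot q_n,\dot q_n)\,d\tau=\mathcal F(q_0),\label{identity}\\
\|q_n(t)-q_0\|_\V\le C,\qquad \int_0^t\|\dot q_n\|_\HH^2\,d\tau\le C,\qquad \|q_n(t)-q_n(t')\|_\Y\le C|t-t'|^{1/12}.\label{bounds}
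\end{gather}
\end{proposition}

\begin{proof}
By \eqref{metric}, problem \eqref{galerkin} is an ordinary differential equation with continuous right-hand side in the open subset $\mathcal B\cap(q_0+\V_n)$ of a finite-dimensional affine space. By Peano's theorem it has a maximal solution. On its interval of existence, the choice $z=\dot q_n$ gives \eqref{identity}. Since $\mathcal F(q)\ge c\|G'''\|_{L^2}^2$ for some $c>0$, the first two bounds in \eqref{bounds} follow from \eqref{identity} and \eqref{metric}. The second bound gives $\|q_n(t)-q_n(t')\|_\HH\le C|t-t'|^{1/2}$, and the third follows by \eqref{interpolation}.

Choose $T$ so that $CT^{1/12}\le\rho/2$. As long as $t\le T$, the solution stays in a compact subset of $\mathcal B\cap(q_0+\V_n)$. It therefore exists on the whole of $[0,T]$.
\end{proof}

\section{Convergence to the Evolution Problem}

\begin{theorem}\label{limit}
Let $T$ be as in Proposition~\ref{approx}. There exists a curve $q:[0,T]\to\mathcal B\cap(q_0+\V)$ with $q(0)=q_0$ such that $q-q_0$ is bounded in $\V$ and belongs to $C^0([0,T];\Y)\cap H^1((0,T);\HH)$, and
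\begin{gather}
g_{q(t)}(\dot q(t),z)+D\mathcal F(q(t))z=0\quad\text{for a.e. }t\in(0,T)\text{ and all }z\in\V,\label{flow}\\
\mathcal F(q(t))+\int_0^tg_q(\dot q,\dot q)\,d\tau\le\mathcal F(q_0)\quad\text{for every }t\in[0,T].\label{inequality}
\end{gather}
\end{theorem}

\begin{proof}
\textbf{Step 1: Compactness.} By \eqref{bounds} and the Ascoli--Arzel\`a theorem, there exist a curve $q=(\alpha,\beta,G)$ with the stated regularity and a subsequence such that
\begin{gather*}
q_n-q\to0\ \text{ in }C^0([0,T];\Y),\qquad \dot q_n\rightharpoonup\dot q\ \text{ in }L^2((0,T);\HH),\\
q_n(t)-q(t)\rightharpoonup0\ \text{ in }\V\text{ for every }t .
\end{gather*}
In particular, $k(q_n)\to k(q)$, $\mathcal R(q_n)\to\mathcal R(q)$, and $g_{q_n}\to g_q$ uniformly in time. Inequality \eqref{inequality} follows from \eqref{identity} by weak lower semicontinuity.

\textbf{Step 2: Strong convergence.} Let $\Pi_n$ be the orthogonal projection of $\V$ onto $\V_n$, and define
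\[
z_n=(a_n,b_n,\Phi_n):=(q_n-q_0)-\Pi_n(q-q_0)\in\V_n .
\]
By dominated convergence,
\begin{equation}\label{projection}
z_n-(q_n-q)=(I-\Pi_n)(q-q_0)\to0\quad\text{in }L^2((0,T);\V).
\end{equation}
Hence $z_n\to0$ strongly in $L^2((0,T);\Y)$ and weakly in $L^2((0,T);\V)$. Taking $z=z_n(t)$ in \eqref{galerkin} and using \eqref{metric}, \eqref{structure}, and \eqref{bounds}, we get
\[
\Big|\int_0^T\!\!\int_0^1k(q_n)\,G_n'''\,\Phi_n'''\,d\xi dt\Big|\le C\int_0^T\big(1+\|\dot q_n\|_\HH\big)\|z_n\|_\Y\,dt\to0 .
\]
On the other hand, \eqref{projection} shows that $k(q_n)(G_n'''-\Phi_n''')\to k(q)G'''$ strongly in $L^2((0,T)\times(0,1))$, while $\Phi_n'''\rightharpoonup0$ in the same space. So the integral of their product tends to zero as well. Subtracting, we obtain $\int_0^T\!\int_0^1k(q_n)|\Phi_n'''|^2d\xi dt\to0$. Thus $q_n-q\to0$ in $L^2((0,T);\V)$ and, along a further subsequence, in $\V$ for a.e.\ $t$.

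\textbf{Step 3: Conclusion.} Fix $z\in\bigcup_n\V_n$. By Step~2 and \eqref{structure}, $D\mathcal F(q_n)z\to D\mathcal F(q)z$ a.e.\ and boundedly in $(0,T)$. By Step~1, $g_{q_n}(\dot q_n,z)\rightharpoonup g_q(\dot q,z)$ in $L^2((0,T))$. Hence the equation in \eqref{flow} holds for this $z$ and a.e.\ $t$. Letting $z$ vary in a countable dense set, we obtain \eqref{flow}.
\end{proof}

We can now prove the main theorem. We denote by $h_*(t,\cdot)$ the extension of $h(t,\cdot)$ by zero to $\R$, and by $s(t,x):=\int_{\alpha(t)}^xJ\,dx'$ the arclength. The normal velocity $\widetilde V=\dot h/J$ is a distribution in the variable $s$. Since $ds=J\,dx$, it acts on test functions $\psi\in C_c^\infty((0,s(t,\beta(t))))$ by
\[
\langle\widetilde V(t),\psi\rangle=\langle\dot h_*(t),\psi(s(t,\cdot))\rangle .
\]
Items (i)--(iv) below are the theorem of \cite{DFL}. Item (v) records the natural boundary conditions and the energy inequality, which the proof also provides.

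\begin{theorem}\label{main}
Assume \eqref{initial}. Then there exists $T>0$ for which the following statements hold.
\begin{itemize}
\item[(i)] There are $\alpha,\beta\in H^1((0,T))$ with $\alpha(0)=\alpha_0$, $\beta(0)=\beta_0$, and $\beta(t)-\alpha(t)\ge\sqrt{2A_0/L_0}$ for every $t\in[0,T]$.

\item[(ii)] There are $p_1\in(1,6/5)$ and a continuous function $h$ on $\{0\le t\le T,\ \alpha(t)\le x\le\beta(t)\}$ with $h(0,\cdot)=h_0$. For every $t\in[0,T]$ the function $h(t,\cdot)$ belongs to $H^2((\alpha(t),\beta(t)))$, is positive in $(\alpha(t),\beta(t))$, vanishes at the endpoints, and satisfies
\[
h'(t,\alpha(t))>0,\qquad h'(t,\beta(t))<0,\qquad \int_{\alpha(t)}^{\beta(t)}h(t,x)\,dx=A_0,\qquad \Lip h(t,\cdot)<L_0 .
\]
For a.e.\ $t$ it belongs to $W^{4,p_1}((\alpha(t),\beta(t)))$. Moreover,
\[
h_*\in C^{0,3/10}([0,T];L^2(\R))\cap H^1((0,T);H^{-1}(\R)).
\]

\item[(iii)] For a.e.\ $t$ the elastic equilibrium $u(t,\cdot,\cdot)$ in $\Omega_{h(t,\cdot)}$ solves \eqref{lame} and belongs to $C^{3,1-1/p_1}(\overline\Omega{}^{a,b}_{h(t,\cdot)};\R^2)$ whenever $\alpha(t)<a<b<\beta(t)$.

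\item[(iv)] For a.e.\ $t$ the equations \eqref{young} hold, and $\widetilde V=\partial_{ss}\zeta$ in $\mathcal D'((0,s(t,\beta(t))))$.

\item[(v)] For a.e.\ $t$ the curvature vanishes at the contact points, $\zeta(t,\cdot)\in H^1((\alpha(t),\beta(t)))$, and there is no flux through the contact points, in the sense that $\dot h_*=(1_{(\alpha,\beta)}\partial_s\zeta)'$ in $\mathcal D'(\R)$. For every $t\in[0,T]$,
\[
\mathcal F(\alpha(t),\beta(t),h(t,\cdot))+\int_0^t\Big(\sigma_0(\dot\alpha^2+\dot\beta^2)+\int_{\Gamma_h}|\partial_s\zeta|^2ds\Big)d\tau\le\mathcal F(\alpha_0,\beta_0,h_0).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $q=(\alpha,\beta,G)$ be the curve given by Theorem~\ref{limit}, and define $h(t,\cdot)$ by \eqref{chart}.

\textbf{Step 1: Properties at fixed time.} Since $q$ is continuous in $\Y$ and takes values in $\mathcal B\cap(q_0+\V)$, the function $h$ is continuous and has all the properties asserted in (ii) for every $t$. The inequality $h\le L_0d$ gives $A_0\le L_0\ell^2/4$, and (i) follows.

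By \eqref{flow}, for a.e.\ $t$ we can apply Theorem~\ref{EL} with $\bar z=\dot q(t)$. We obtain the $W^{4,p_1}$ regularity of $h(t,\cdot)$, the equations \eqref{young}, the vanishing of $\kappa$ at the contact points, the $H^1$ regularity of $\zeta$, and the identity
\begin{equation}\label{flux}
\partial_s\zeta=\Lambda_q\dot q .
\end{equation}
In view of \eqref{flux}, the energy inequality in (v) is \eqref{inequality}. Since $W^{4,p_1}\subset C^{3,1-1/p_1}$, item (iii) follows from \eqref{schauder}.

\textbf{Step 2: Continuity in time.} Extended by zero, the functions $G'(t,\cdot)$ are equi-Lipschitz on $\R$. By \eqref{chart}, \eqref{interpolation}, and Theorem~\ref{limit},
\begin{align*}
\|h_*(t)-h_*(t')\|_{L^2(\R)}&\le C\big(|\alpha(t)-\alpha(t')|+|\beta(t)-\beta(t')|+\|G'(t)-G'(t')\|_{L^2}\big)\\
&\le C|t-t'|^{1/3}.
\end{align*}
In particular, $h_*\in C^{0,3/10}([0,T];L^2(\R))$.

\textbf{Step 3: The equation for $h$.} For $\psi\in C_c^\infty(\R)$ we have
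\[
\int_\R h_*\psi\,dx=\int_0^1G'(\xi)\,\psi(\alpha+\ell\xi)\,d\xi=A_0\psi(\beta)-\ell\int_0^1G(\xi)\,\psi'(\alpha+\ell\xi)\,d\xi .
\]
The last expression defines a $C^1$ function $Q$ of $(\alpha,\beta,G)\in\HH$. Differentiating the middle expression at $q\in\mathcal B$ in a direction $z\in\Y$, we find
\[
DQ(q)z=\int_\alpha^\beta(\varphi\psi+Xh\psi')\,dx=-\int_\alpha^\beta\Lambda_qz\ \psi'\,dx .
\]
By density, $DQ(q)z$ is given by the last integral for all $z\in\HH$. Since $q\in H^1((0,T);\HH)$, the chain rule yields
\[
\dot h_*=j',\qquad\text{where }\ j:=1_{(\alpha,\beta)}\Lambda_q\dot q\in L^2((0,T)\times\R).
\]
Thus $h_*\in H^1((0,T);H^{-1}(\R))$, which completes the proof of (ii). By \eqref{flux} we have $j=1_{(\alpha,\beta)}\partial_s\zeta$, which completes the proof of (v). Finally, for a.e.\ $t$ and every $\psi\in C_c^\infty((0,s(t,\beta(t))))$,
\[
\langle\widetilde V,\psi\rangle=-\int_\alpha^\beta\partial_s\zeta\ \partial_s\psi\ J\,dx=-\int_{\Gamma_h}\partial_s\zeta\ \partial_s\psi\,ds .
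\]
This is the equation $\widetilde V=\partial_{ss}\zeta$, and (iv) is proved.
\end{proof}

\end{document}
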